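\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\dbar}{\bar\partial}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\essran}{ess\,ran}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

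\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushleft}
{\Large\bf The maximal functional calculus for definitizable normal operators and commuting tuples on Krein spaces}
\\[6mm]
{\small\textbf{Abstract: We prove a spectral theorem for commuting bounded selfadjoint operators on a Krein space, in particular for normal operators, with no assumption on the ideal generated by the definitizing polynomials. The functional calculus contains Kaltenb\"ack's calculus for zero-dimensional ideals and Taylor's holomorphic calculus. It satisfies a spectral mapping theorem and provides spectral projections. Apart from measurability, its function class is the largest one which works for all tuples with the given definitizing polynomials.}}
\end{flushleft}

\section{Introduction}

Let $A=(A_1,\dots,A_n)$ be a tuple of commuting, bounded, selfadjoint operators on a Krein space $(\mc K,[.,.])$. A real polynomial $p$ in $n$ variables is called definitizing for $A$ if $[p(A)u,u]\geq0$ for all $u\in\mc K$. For $n=2$ such a tuple is the same thing as a normal operator $N=A_1+iA_2$. As in \cite{Ka2}, we call $N$ definitizable if it has a non-zero definitizing polynomial.

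For $n=1$ the spectral theorem is due to Langer \cite{La}; for the corresponding functional calculus see \cite{Jo}, \cite{GGH} and \cite{KP}. In \cite{Ka1} Kaltenb\"ack constructed a functional calculus for normal operators whose real and imaginary parts are definitizable separately. Tuples of separately definitizable operators were treated in \cite{KS}. In \cite{Ka2} the assumption on $N$ was weakened to the requirement that its definitizing polynomials generate a zero-dimensional ideal. Local spectral functions of normal operators on sets of definite type were obtained in \cite{PST} and \cite{Ph}.

The spectral theorems in \cite{Ka1}, \cite{Ka2} and \cite{KS} all need definitizing polynomials $p_1,\dots,p_m$ whose set $V\subseteq\bb C^n$ of common zeros is finite. This can fail already for a normal operator with nonnegative imaginary part; see Example~\ref{diss}. For general $V$, Section 4 of \cite{Ka2} contains an abstract calculus for expressions $r+\sum_jg_jp_j$ with a polynomial $r$ and bounded Borel functions $g_j$. Along $V$ such an expression is a polynomial, so that an idempotent of this kind cannot separate two points in one connected component of $V$.

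Here we remove the assumption on $V$, for every $n$, and determine how large the function class can be. Let us describe the results. For an open, conjugation invariant set $U\subseteq\bb C^n$ we introduce a $*$-algebra $\mc F(U)$. Its elements take scalar values at the real points outside $V$ where the $p_j$ have a common sign, and values in quotients of formal power series rings at the points of $V$. They are characterized by the existence of \emph{local} decompositions
\begin{equation}\label{intro}
\phi=s+\psi\,,
\end{equation}
where $s$ is holomorphic and $\psi$ is measurable and dominated, in a suitable sense, by $p_1+\dots+p_m$. If $U$ contains the Taylor spectrum $\sigma(A)$, then we obtain a $*$-homomorphism $\phi\mapsto\phi(A)$ from $\mc F(U)$ into the bicommutant of $A$ (Theorem~\ref{main}). We compute $\sigma(\phi(A))$ exactly (Theorem~\ref{smt}), and we get a spectral projection for every Borel set whose boundary avoids $\sigma(A)\cap V$ (Corollary~\ref{proj}). Conversely, consider any rule which assigns bounded operators to the tuples definitized by $p_1,\dots,p_m$ with spectrum in $U$, which respects orthogonal sums, and which assigns polynomials in $A$ to tuples $A$ of matrices. We show that on matrices it is given by a function satisfying \eqref{intro}, except possibly for measurability (Theorem~\ref{max} and Corollary~\ref{rule}). Thus neither the holomorphy nor the growth condition can be relaxed.

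The remainder $\psi$ is handled with the Hilbert spaces used in \cite{KP}, \cite{Ka1} and \cite{Ka2}. The new difficulty lies in $s$. If $V$ is finite, one interpolating polynomial serves as $s$ everywhere. In general the local functions $s$ agree only modulo $p_1,\dots,p_m$, and Cartan's Theorem B cannot be used to glue them, since $U$ need not be a Stein domain. We therefore represent $\phi$ by a closed differential form whose coefficients are expressions with a polynomial $s$, and integrate this form as in Taylor's calculus.

\section{Definitizable tuples}

Throughout the paper we fix real polynomials $p_1,\dots,p_m$ in $\mc P:=\bb C[\zeta_1,\dots,\zeta_n]$. We denote by $I$ the ideal they generate and by $V\subseteq\bb C^n$ its zero set, and we put $p:=p_1+\dots+p_m$. Krein space adjoints are written as $C^+$ and Hilbert space adjoints as $C^*$. Norms on a Krein space refer to a fixed fundamental symmetry. For $X\subseteq\bb C^n$ we write $\cl X$ for the closure and $X^\#:=\{\bar z:z\in X\}$. We call $X$ symmetric if $X=X^\#$.

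\begin{definition}
A tuple $A=(A_1,\dots,A_n)$ of commuting, bounded, selfadjoint operators on a Krein space $\mc K$ is \emph{admissible} if $[p_j(A)u,u]\geq0$ for all $u\in\mc K$ and $j=1,\dots,m$.
\end{definition}

Since $\mc P$ is Noetherian, for a given tuple the $p_j$ can be chosen so that $I$ contains all of its definitizing polynomials. The case $I=\{0\}$ is allowed.

We recall the joint spectrum from \cite{Ta1}. Let $\Lambda$ be the exterior algebra generated by $dz_1,\dots,dz_n$ and let $\iota_k$ be contraction with $\partial/\partial z_k$. If $a_1,\dots,a_n$ are commuting linear maps on a vector space $Y$, then $H(z,Y)$ denotes the homology of the Koszul complex $\Lambda\otimes Y$ with differential
\[
\delta_z:=\sum_k(z_k-a_k)\iota_k\,,\qquad z\in\bb C^n\,.
\]
Every map commuting with the $a_k$ acts on $H(z,Y)$. If $C_1,\dots,C_n$ are such maps, then $\sum_k(z_k-a_k)C_k$ acts as zero, a homotopy being $\sum_kC_k\,dz_k\wedge$. In particular, $r(a)$ acts as $r(z)$ for $r\in\mc P$. The Taylor spectrum $\sigma(A):=\{z:H(z,\mc K)\neq0\}$ is a compact subset of $\prod_k\sigma(A_k)$. It is symmetric, because $\sigma(A^*)=\sigma(A)^\#$ and a fundamental symmetry makes $A^*$ similar to $A$.

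Let $A$ be admissible. By \cite{KP}, see also \cite[Sections 2 and 3]{Ka1}, there are Hilbert spaces $\mc V_j$, bounded injections $T_j:\mc V_j\to\mc K$ with $T_jT_j^+=p_j(A)$, and unital $*$-homomorphisms $\Theta_j$ from the commutant of $p_j(A)$ into $B(\mc V_j)$ with $\Theta_j(C)T_j^+=T_j^+C$. Let $E_j$ be the joint spectral measure of $\Theta_j(A_1),\dots,\Theta_j(A_n)$ on $\bb R^n$. We set
\[
\mu_j(\Delta):=T_jE_j(\Delta)T_j^+\,,\quad \int g\,d\mu_j:=T_j\int g\,dE_j\,T_j^+\,,\quad \sigma_0(A):=\bigcup_j\supp E_j\,.
\]
As $T_j$ is injective and $T_j^+$ has dense range, $\mu_j$ and $E_j$ have the same null sets. For $u,v\in\mc K$ the $\bb C^m$-valued measure $\mu_{u,v}:=([\mu_j(.)u,v])_{j=1}^m$ satisfies
\begin{equation}\label{mom}
\int r\,d\mu_{u,v}=\big([r(A)p_j(A)u,v]\big)_{j=1}^m\,,\qquad r\in\mc P\,.
\end{equation}
Compactly supported measures on $\bb R^n$ are determined by their moments. Hence, if $A'$ is an admissible tuple on $\mc K'$ with measures $\mu'$, and if $X\in B(\mc K,\mc K')$ satisfies $XA_k=A_k'X$ for all $k$, then
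\begin{equation}\label{inter}
\mu_{r(A)u,v}=r\,\mu_{u,v}\,,\qquad \mu'_{Xu,v'}=\mu_{u,X^+v'}\quad(v'\in\mc K')\,.
\end{equation}
In particular, $\int g\,d\mu_j$ commutes with $A$, and $r(A)\int g\,d\mu_j=\int rg\,d\mu_j$.

The relations between the $p_j$ restrict the values of these measures.

\begin{definition}
For $x\in\bb R^n$ let $\Sigma(x)$ be the set of all $t\in[0,1]^m$ with $\sum_jt_j=1$ such that
\[
\sum_jr_j(x)t_j=0\quad\text{whenever}\quad r_1,\dots,r_m\in\mc P\ \text{ and }\ \sum_jr_jp_j=0\,.
\]
We put $S:=\{x\in\bb R^n:\Sigma(x)\neq\emptyset\}$.
\end{definition}

The set of pairs $(x,t)$ with $t\in\Sigma(x)$ is closed, and so is $S$. The relations $p_kp_j-p_jp_k=0$ give $p_k(x)t_j=p_j(x)t_k$. Summing over $j$ we obtain
\begin{equation}\label{pt}
p_k(x)=p(x)t_k\,,\qquad t\in\Sigma(x)\,.
\end{equation}
Thus $S\setminus V$ consists of those $x\in\bb R^n\setminus V$ at which the $p_j$ are all nonnegative or all nonpositive. At such a point $p(x)\neq0$, and $(p_j(x)/p(x))_j$ is the only element of $\Sigma(x)$.

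\begin{lemma}\label{meas}
Let $A$ be admissible.
\begin{enumerate}[$(i)$]
\item If $\mu_{u,u}=h\,\nu$ with a finite positive measure $\nu$, then for $\nu$-almost every $x$ the vector $h(x)$ is zero or a positive multiple of an element of $\Sigma(x)$.
\item If $\Delta\subseteq\bb R^n$ is a Borel set and $z\notin\cl\Delta$, then $\mu_j(\Delta)$ acts as zero on $H(z,\mc K)$.
\item $\sigma_0(A)\subseteq S\cap\sigma(A)$ and $\sigma(A)\subseteq\sigma_0(A)\cup V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $h$ are nonnegative. If $\sum_jr_jp_j=0$, then by \eqref{mom} all moments of $(\sum_jr_jh_j)\nu$ vanish, so that $\sum_jr_jh_j=0$ almost everywhere. The module of relations being finitely generated, one null set serves for all of them. This proves $(i)$ and also $\sigma_0(A)\subseteq S$.

The functions
\begin{equation}\label{gkz}
g_{k,z}(x):=\frac{\bar z_k-x_k}{|z-x|^2}
\end{equation}
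satisfy $\sum_k(z_k-x_k)g_{k,z}(x)=1$. Hence $\mu_j(\Delta)=\sum_k(z_k-A_k)\int_\Delta g_{k,z}\,d\mu_j$, which gives $(ii)$. For $\Delta=\sigma_0(A)$ the operator $\mu_j(\Delta)=p_j(A)$ acts as $p_j(z)$. Therefore $H(z,\mc K)=0$ for $z\notin\sigma_0(A)\cup V$.

Finally, let $x\in\bb R^n\setminus\sigma(A)$. On forms of top degree $\delta_x$ is injective with closed range. So $\|u\|\leq c\max_k\|(A_k-x_k)u\|$ for some $c>0$ and all $u$. Let $\Delta$ be the ball around $x$ of radius $1/(2c)$. Iterating the inequality we get
\[
\|\mu_j(\Delta)v\|\leq c^l\max_{|\alpha|=l}\Big\|\int_\Delta(y-x)^\alpha\,d\mu_j(y)\,v\Big\|\leq2^{-l}\|T_j\|^2\|v\|
\]
for all $l\in\bb N$. Thus $\mu_j(\Delta)=0$ for all $j$, and $x\notin\sigma_0(A)$.
\end{proof}

\section{The function class}

For $z\in\bb C^n$ let $\mc O_z\subseteq\Oh_z$ be the rings of convergent and of formal power series in $\zeta-z$. We denote the maximal ideal of $\Oh_z$ by $\mf m_z$ and the constant term of $f\in\Oh_z$ by $f(z)$, and we put $I_z:=I\Oh_z$. The following standard facts will be used; see \cite[\S\S7, 8]{Ma} and \cite{Se}. Both rings are flat over $\mc P$. We have $I_z\cap\mc O_z=I\mc O_z$, and a polynomial which lies in every $I_z$ lies in $I$. Moreover, $\bigcap_l(I_z+\mf m_z^l)=I_z$ by Krull's theorem, and $I_z\cap\mf m_z^l\subseteq\mf m_zI_z$ for large $l$ by the Artin--Rees lemma.

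By flatness, the relations between the $p_j$ over $\Oh_x$ are generated by the polynomial ones. For $x\in S$ and $t\in\Sigma(x)$ we can therefore define a linear functional on $I_x$ by
\[
\ell_{x,t}\Big(\sum_jf_jp_j\Big):=\sum_jf_j(x)t_j\,.
\]
It satisfies $\ell_{x,t}(gf)=g(x)\ell_{x,t}(f)$ for $g\in\Oh_x$, and $f(x)=p(x)\ell_{x,t}(f)$ by \eqref{pt}.

In the next two definitions $U\subseteq\bb C^n$ is open and $K\subseteq S$ is closed. The main case is $K=S$, and then we omit the index $K$. Compact sets $K$ are needed in the proofs.

\begin{definition}
Let $\mc N_K(z)$ be the ideal $\bigcap_{t\in\Sigma(z)}\ker\ell_{z,t}$ if $z\in K$, and let $\mc N_K(z):=I_z$ otherwise. We set $\mf C_K(z):=\Oh_z/\mc N_K(z)$.
\begin{enumerate}[$(i)$]
\item $\mc M_K(U)$ is the algebra of all functions $\phi$ on $U$ with $\phi(z)\in\mf C_K(z)$. If $U$ is symmetric, it carries the involution for which $\phi^\#(z)$ arises from $\phi(\bar z)$ by conjugating the coefficients.
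\item For a holomorphic $s$ on $U$, the Taylor series of $s$ define $\tilde s\in\mc M_K(U)$.
\item $\mc R_K(U)$ is the ideal of all $\psi\in\mc M_K(U)$ with $\psi(z)\in I_z/\mc N_K(z)$ for every $z$. For such $\psi$ we put
\[
\hat\psi(x,t):=\ell_{x,t}(\psi(x))\,,\qquad x\in K\cap U,\ t\in\Sigma(x)\,.
\]
\end{enumerate}
\end{definition}

We have $\mf C_K(z)=\{0\}$ for $z\notin V\cup K$ and $\mf C_K(z)=\bb C$ for $z\in K\setminus V$. For $z\in V\cup K$ the algebra $\mf C_K(z)$ is a complete local ring, and $\phi(z)$ has a well-defined constant term $\phi_0(z)$. An element $\psi\in\mc R_K(U)$ vanishes outside $K$ and is determined by $\hat\psi$. The functions which occur as $\hat\psi$ are exactly those which agree on each $\Sigma(x)$ with a linear form on $\bb C^m$. For $\phi\in\mc M_K(U)$ and $\psi\in\mc R_K(U)$ we have
\begin{equation}\label{hat}
\widehat{\phi\psi}(x,t)=\phi_0(x)\hat\psi(x,t)\,,\qquad\psi_0(x)=p(x)\hat\psi(x,t)\,.
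\end{equation}
If $g$ is a scalar function on $K\cap U$, then the pointwise product $\psi=g\tilde p_j$ belongs to $\mc R_K(U)$, and $\hat\psi(x,t)=g(x)t_j$.

\begin{definition}\label{class}
We call $\phi\in\mc M_K(U)$ \emph{regular} if every point of $U$ has an open neighbourhood $D\subseteq U$ on which
\begin{equation}\label{dec}
\phi=\tilde s+\psi\,,
\end{equation}
where $s$ is holomorphic on $D$, $\psi\in\mc R_K(D)$, and $\hat\psi$ is bounded. By $\mc F_K(U)$ we denote the set of all $\phi$ for which, in addition, $\hat\psi$ can be taken Borel measurable.
\end{definition}

By \eqref{hat}, $\mc F_K(U)$ is a unital algebra, and a $*$-algebra if $U$ is symmetric. On $K\setminus V$ the boundedness of $\hat\psi$ says that
\[
|\phi(x)-s(x)|\leq c\,\big(|p_1(x)|+\dots+|p_m(x)|\big)\,.
\]
Thus, away from $V$, the class consists of all locally bounded Borel functions on $K$. For $\phi\in\mc F_K(U)$ the function $\phi_0$ on $(V\cup K)\cap U$ is Borel measurable, and it is continuous at the points of $V$. For $K'\subseteq K$ there is a natural homomorphism $\mc F_K(U)\to\mc F_{K'}(U)$. Because of $I_z\cap\mc O_z=I\mc O_z$, the algebra $\mc F_\emptyset(U)$ is the algebra of sections of the sheaf $\mc O/I\mc O$ over $U$.

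\begin{remark}\label{indep}
Suppose that a regular $\phi$ lies in $\mc R_K(U)$. Then the germs of $s$ in \eqref{dec} lie in $I\mc O_z$, so that locally $s=\sum_jf_jp_j$ with holomorphic $f_j$. Hence $\hat\phi(x,t)=\sum_jf_j(x)t_j+\hat\psi(x,t)$ is bounded locally in $x$. It is Borel measurable if $\phi\in\mc F_K(U)$.
\end{remark}

For the rest of this section let $K\subseteq S$ be compact. We set
\[
\mf J:=\{\psi\in\mc R_K(\bb C^n):\hat\psi\text{ is bounded and Borel}\}\,,\qquad\mf A:=\{\tilde r:r\in\mc P\}+\mf J\,.
\]
With $\|\psi\|:=\sup|\hat\psi|$ the space $\mf J$ is complete. It is an ideal of the $*$-algebra $\mf A$. Since $\tilde r\in\mf J$ holds exactly for $r\in I$, we have $\mf A/\mf J=\mc P/I$. For $U\supseteq K$ we may regard $\mf J$ as a subset of $\mc F_K(U)$, and Remark~\ref{indep} gives
\begin{equation}\label{ker}
\ker\big(\mc F_K(U)\to\mc F_\emptyset(U)\big)=\mf J\,.
\end{equation}
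The following is a variant of the abstract calculus in \cite[Section 4]{Ka2}. We ask for boundedness of $\hat\psi$ only, and not of coefficients $g_j$ with $\psi=\sum_jg_j\tilde p_j$, because this is the condition which will turn out to be necessary.

\begin{proposition}\label{Psi}
Let $A$ be admissible with $\sigma_0(A)\subseteq K$. Then there is a $*$-homomorphism $\Psi:\mf A\to B(\mc K)$, bounded on $\mf J$, with $\Psi(\tilde r)=r(A)$ for $r\in\mc P$ and $\Psi(g\tilde p_j)=\int g\,d\mu_j$ for bounded Borel functions $g$. If $A'$ and $X$ are as in \eqref{inter} and $\sigma_0(A')\subseteq K$, then the corresponding homomorphisms satisfy $X\Psi(b)=\Psi'(b)X$ for all $b\in\mf A$.
\end{proposition}
\begin{proof}
For $\psi\in\mf J$ extend $\hat\psi(x,.)$ linearly to $\spn\Sigma(x)$. Given a finite dimensional subspace of $\mc K$, choose a finite positive measure $\nu$ such that $\mu_{u,v}=h_{u,v}\,\nu$ for all $u,v$ in this subspace. By Lemma~\ref{meas} and polarization, $h_{u,v}(x)\in\spn\Sigma(x)$ almost everywhere. We define $\Psi(\psi)$ by
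\begin{equation}\label{Psidef}
[\Psi(\psi)u,v]=\int_K\hat\psi\big(x,h_{u,v}(x)\big)\,d\nu(x)\,.
\end{equation}
To justify this, let first $u=v$ and put $\tau:=\sum_j(h_{u,u})_j$. Where $\tau\neq0$ the integrand equals $\tau\,\hat\psi(x,h_{u,u}/\tau)$, and elsewhere it vanishes. So it is measurable, and the integral of its modulus is at most $\|\psi\|\,[p(A)u,u]$. By polarization the integral exists for all $u,v$. By homogeneity it does not depend on $\nu$. It is therefore a bounded sesquilinear form on $\mc K$, of norm at most a constant times $\|\psi\|$. The case $u=v$ also shows $\Psi(\psi^\#)=\Psi(\psi)^+$.

Clearly $\Psi(g\tilde p_j)=\int g\,d\mu_j$. By \eqref{mom} this implies $\Psi(\tilde r)=r(A)$ for $r\in I$. Hence $\Psi(\tilde r+\psi):=r(A)+\Psi(\psi)$ is well defined on $\mf A$. From \eqref{inter} we get the intertwining property, as well as $r(A)\Psi(\psi)=\Psi(\psi)r(A)=\Psi(\tilde r\psi)$ for $r\in\mc P$.

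By \eqref{pt} and \eqref{hat} we have $p_k(x)\hat\psi(x,t)=\psi_0(x)t_k$ for $t\in\Sigma(x)$, and then for $t\in\spn\Sigma(x)$. Consequently,
\[
[r(A)p_k(A)\Psi(\psi)u,v]=\int rp_k\,\hat\psi(.,h_{u,v})\,d\nu=\int r\psi_0\,d(\mu_{u,v})_k\,.
\]
Comparing with \eqref{mom} we find $\mu_{\Psi(\psi)u,v}=\psi_0\,\mu_{u,v}$. Now \eqref{Psidef} and \eqref{hat} give $\Psi(\psi')\Psi(\psi)=\Psi(\psi'\psi)$ for $\psi'\in\mf J$.
\end{proof}

\section{Representation by closed forms}

We keep the compact set $K\subseteq S$. In this section $Y$ is a $\mc P$-module, and $a_k$ denotes the action of $\zeta_k$. Either $Y$ is a Banach space and the $a_k$ are bounded, or $Y$ is one of the algebras $\mf A$ and $\mc P/I$. The latter is the special case $K=\emptyset$ of the former. We write $\mf A$ as the union of the spaces $\mf A_d:=\{\tilde r:\deg r\leq d\}+\mf J$. They are Banach spaces containing $\mf J$ as a closed subspace of finite codimension. The product $\mf A_d\times\mf A_e\to\mf A_{d+e}$ is continuous, and $\Psi$ is bounded on each $\mf A_d$. An $\mf A$-valued function is called smooth (holomorphic) if locally it is a smooth (holomorphic) function with values in some $\mf A_d$.

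Let $\mc L^q(U,Y)$ be the direct sum of the spaces of smooth $Y$-valued forms on $U$ of bidegree $(i,l)$ with $l-i=q$. With $(\delta\omega)(z):=\delta_z\omega(z)$ the operator
\[
\nabla:=\delta-\dbar:\mc L^q(U,Y)\to\mc L^{q+1}(U,Y)
\]
satisfies $\nabla^2=0$. We denote the cohomology by $H^q(U,Y)$. The word \emph{closed} refers to $\nabla$, and $\omega\sim\omega'$ means that $\omega-\omega'$ lies in the range of $\nabla$. If the coefficients of a form $\omega$ of degree $q$ act on $Y$ and commute with the $a_k$, then
\begin{equation}\label{leib}
\nabla(\omega\wedge\eta)=\nabla\omega\wedge\eta+(-1)^q\omega\wedge\nabla\eta\,.
\end{equation}
In particular, $H^0(U,\mf A)$ is a commutative algebra. The integral of a form is the integral of its component of bidegree $(n,n)$.

The Dolbeault lemma on polydiscs and on $\bb C^n$ holds for forms with values in a Banach space; see \cite{EP}. Applied to the double complex $\mc L$, it shows that the inclusion of the holomorphic Koszul complex $(\Lambda\otimes\mc O(D,Y),\delta)$ into $\mc L(D,Y)$ induces isomorphisms in cohomology, if $Y$ is a Banach space and $D$ is a polydisc or $\bb C^n$. For germs at a point the same is true for all our $Y$.

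The next lemma belongs to the known theory of Taylor's calculus; see \cite{Ta2}, \cite{Va} and \cite{An}. We prove it in the form which we need.

\begin{lemma}\label{taylor}
Let $Y$ be a Banach space and let $Z\subseteq U$ be compact. Assume that there is a smooth $h:\bb C^n\setminus Z\to B(\Lambda\otimes Y)$, raising the degree in $\Lambda$ by one, with $\delta_zh(z)+h(z)\delta_z=1$.
\begin{enumerate}[$(i)$]
\item $H^q(U,Y)=0$ for $q\neq0$. For every closed $\omega\in\mc L^0(U,Y)$ there is exactly one constant $y\in Y$ with $\omega\sim y$.
\item For every $y\in Y$ there is a form $\omega\sim y$ with compact support in $U$. Every such form satisfies $\int\omega=(2\pi i)^ny$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write forms as $\sum_\beta\omega_\beta\wedge d\bar z_\beta$ and let $h$ act on the $\Lambda\otimes Y$-valued functions $\omega_\beta$. Outside $Z$ the operator $G:=\nabla h+h\nabla=1-(\dbar h+h\dbar)$ commutes with $\nabla$. Since $1-G$ raises the degree in $d\bar z$, the operator $G$ is inverted by a finite Neumann series. Thus $hG^{-1}$ does not increase supports, and $\nabla hG^{-1}+hG^{-1}\nabla=1$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $Z$, and define, both on $U$ and on $\bb C^n$,
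\[
v:=(1-\chi)hG^{-1}\,,\qquad\Pi:=1-\nabla v-v\nabla\,.
\]
Then $\Pi$ is a chain map homotopic to the identity, and $\supp\Pi\omega\subseteq\supp\chi$ for all $\omega$. So $\Pi$, followed by extension by zero, is a homotopy inverse of the restriction $\mc L(\bb C^n,Y)\to\mc L(U,Y)$. Moreover, $\Pi y\sim y$ has compact support in $U$. For the remaining assertions we may therefore assume $U=\bb C^n$.

The bijection $\sum_\alpha z^\alpha y_\alpha\mapsto\sum_\alpha(z+a)^\alpha y_\alpha$ of $\mc O(\bb C^n,Y)$ fixes the constants and turns multiplication by $z_k-a_k$ into multiplication by $z_k$. The coordinates form a regular sequence on $\mc O(\bb C^n,Y)$ with quotient $Y$. So the holomorphic Koszul complex has homology only in degree zero, and there it is represented by the constants. This proves $(i)$.

Choose $\chi_0\in C_c^\infty(\bb C)$ equal to $1$ on a disc around $0$ of radius larger than all $\|a_k\|$, and put
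\begin{align*}
\gamma_k&:=1-\nabla\big((1-\chi_0(z_k))(z_k-a_k)^{-1}dz_k\big)\\
&\phantom{:}=\chi_0(z_k)-\dbar\chi_0(z_k)\wedge(z_k-a_k)^{-1}dz_k\,.
\end{align*}
The form $\omega':=\gamma_1\wedge\dots\wedge\gamma_n\,y$ has compact support, $\omega'\sim y$ by \eqref{leib}, and $\int\omega'=(2\pi i)^ny$ by Cauchy's formula. If also $\omega\sim y$ has compact support, write $\omega-\omega'=\nabla\eta$. Then $\omega-\omega'=\nabla\eta'$ with the compactly supported form $\eta':=\Pi\eta+v(\omega-\omega')$. The $(n,n)$-component of $\nabla\eta'$ is $-d\eta'_{n,n-1}$. By Stokes' theorem $\int\omega=\int\omega'$.
\end{proof}

\begin{remark}\label{applies}
For an admissible $A$ the lemma applies to $Y=\mc K$ and $Z=\sigma(A)$, with Vasilescu's choice $h(z)=\delta_z^*(\delta_z\delta_z^*+\delta_z^*\delta_z)^{-1}$. With the same $h$ it applies to the space of bounded operators from any Krein space into $\mc K$, on which $A$ acts from the left. It also applies to $Y=\mf J$ and $Z=K$. Indeed, $a_k$ multiplies $\hat\psi(x,t)$ by $x_k$, and we can take $h(z)=\sum_kg_{k,z}\,dz_k\wedge$ with $g_{k,z}$ from \eqref{gkz}.
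\end{remark}

For a smooth $F:U\to\mf A$ we define $\varepsilon(F)\in\mc M_K(U)$ by
\[
\varepsilon(F)(z):=\sum_\alpha\frac{(\zeta-z)^\alpha}{\alpha!}\cdot\big(\partial^\alpha F(z)\big)(z)\,.
\]
Here $\partial^\alpha$ involves only the derivatives $\partial/\partial z_k$, the element $\partial^\alpha F(z)$ of $\mf A$ is evaluated at $z$, and the series converges $\mf m_z$-adically in $\mf C_K(z)$. By the Leibniz rule $\varepsilon$ is multiplicative. For a scalar holomorphic $f$ and $b\in\mf A$ we have $\varepsilon(fb)=\tilde fb$. In particular, $\varepsilon(z_k-a_k)=0$. For $\omega\in\mc L^0(U,\mf A)$ we put $\varepsilon(\omega):=\varepsilon(\omega_{0,0})$. The $(0,0)$-component of $\nabla\eta$ has the form $\sum_k(z_k-a_k)F_k$. So $\varepsilon$ induces an algebra homomorphism on $H^0(U,\mf A)$.

\begin{proposition}\label{iso}
For every open $U\supseteq K$ the map $\varepsilon$ is an isomorphism from $H^0(U,\mf A)$ onto $\mc F_K(U)$. Moreover, $\mc F_K(U)\to\mc F_\emptyset(U)$ is onto.
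\end{proposition}
\begin{proof}
Near a point $w\in U$ a closed $\omega\in\mc L^0(U,\mf A)$ is cohomologous to a holomorphic function with values in some $\mf A_d$. Such a function is a finite sum of terms $f\tilde r$, with $f$ scalar and holomorphic, plus a norm convergent series $F(z)=\sum_\alpha(z-w)^\alpha\psi_\alpha$ with $\psi_\alpha\in\mf J$. Because of $\mf m_zI_z\subseteq\mc N_K(z)$ we have $\varepsilon(F)(z)=(F(z))(z)$. So near $w$ the function $\psi:=\varepsilon(F)$ belongs to $\mc R_K$, and
\[
\hat\psi(x,t)=\sum_\alpha(x-w)^\alpha\hat\psi_\alpha(x,t)
\]
is bounded and Borel. Thus $\varepsilon(\omega)\in\mc F_K(U)$.

Assume first that $K=\emptyset$, so that $\mf A=\mc P/I$. The cohomology of the complex of germs of forms at $z$ is the homology of the Koszul complex of the maps $z_k\otimes1-1\otimes a_k$ on $\mc O_z\otimes_{\bb C}\mc P/I$. The corresponding Koszul complex on $\mc P\otimes_{\bb C}\mc P$ is a free resolution of the bimodule $\mc P$. Hence this homology is $\Tor^{\mc P}_\bullet(\mc O_z,\mc P/I)$. By flatness it vanishes outside degree zero. In degree zero it is identified with $\mc O_z/I\mc O_z$ by $f\otimes r\mapsto fr$, that is, by $\varepsilon$. So $\mc L(.,\mc P/I)$ is a finite complex of fine sheaves whose only cohomology sheaf is $\mc O/I\mc O$, in degree zero. The global sections of such a complex compute the cohomology of this sheaf. In degree zero this says that $\varepsilon:H^0(U,\mc P/I)\to\mc F_\emptyset(U)$ is bijective.

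For general $K$ the sequence of complexes
\[
0\to\mc L(U,\mf J)\to\mc L(U,\mf A)\to\mc L(U,\mc P/I)\to0
\]
is exact; for the surjectivity use any linear right inverse of $\mf A\to\mc P/I$. By Lemma~\ref{taylor} and Remark~\ref{applies} we have $H^0(U,\mf J)=\mf J$ and $H^1(U,\mf J)=0$. Together with \eqref{ker} we obtain a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
&&\mf J&\to&H^0(U,\mf A)&\to&H^0(U,\mc P/I)&\to&0\\[1mm]
&&\|&&\downarrow{\scriptstyle\varepsilon}&&\downarrow{\scriptstyle\cong}&&\\[1mm]
0&\to&\mf J&\to&\mc F_K(U)&\to&\mc F_\emptyset(U)&&
\end{array}
\]
Both assertions follow from it by a diagram chase.
\end{proof}

\section{Functional Calculus}

In this section $A$ is admissible and $U\supseteq\sigma(A)$ is open and symmetric.

\begin{definition}\label{calc}
Let $K$ be compact with $\sigma_0(A)\subseteq K\subseteq S\cap U$. For $\phi\in\mc F_K(U)$ choose a closed $\omega\in\mc L^0(U,\mf A)$ with $\varepsilon(\omega)=\phi$. Applying $\Psi$ to its coefficients we get a closed form $\Psi\omega\in\mc L^0(U,B(\mc K))$. We define $\phi(A)$ as the unique operator in $B(\mc K)$ with
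\[
\Psi\omega\sim\phi(A)\,.
\]
For $\phi\in\mc F(U)$ we define $\phi(A)$ by means of the image of $\phi$ in $\mc F_K(U)$.
\end{definition}

By Proposition~\ref{iso} and Lemma~\ref{taylor} this operator exists and does not depend on $\omega$. It does not depend on $K$, since passing from $K$ to $\sigma_0(A)$ is compatible with $\nabla$, $\varepsilon$ and $\Psi$. It is also unchanged if $U$ is made smaller. Constant forms show that $b(A)=\Psi(b)$ for $b\in\mf A$.

Let $\gamma\in\mc L^0(U,B(\mc K))$ have compact support and satisfy $\gamma\sim1$. By \eqref{leib} we have $\Psi\omega\wedge\gamma\sim\Psi\omega$, and Lemma~\ref{taylor} gives
\begin{equation}\label{int}
\phi(A)=\frac1{(2\pi i)^n}\int\Psi\omega\wedge\gamma\,.
\end{equation}

\begin{theorem}\label{main}
For every admissible tuple $A$ and every symmetric open set $U\supseteq\sigma(A)$ the map $\phi\mapsto\phi(A)$ is a unital $*$-homomorphism from $\mc F(U)$ into $\{A_1,\dots,A_n\}''$ with the following properties.
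\begin{enumerate}[$(i)$]
\item If $s$ is holomorphic on $U$, then $\tilde s(A)$ is the operator $s(A)$ of Taylor's calculus.
\item $(g\tilde p_j)(A)=\int g\,d\mu_j$ for every locally bounded Borel function $g$ on $S\cap U$.
\item If $A'$ is admissible with $\sigma(A')\subseteq U$, and if a bounded $X$ satisfies $XA_k=A_k'X$ for all $k$, then $X\phi(A)=\phi(A')X$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove the assertions for $\mc F_K(U)$, where in $(iii)$ the set $K$ also contains $\sigma_0(A')$. The map is linear and unital, and $(ii)$ follows from Proposition~\ref{Psi}. In $(i)$ we can take $\omega=s$ and, with the notation from the proof of Lemma~\ref{taylor}, $\gamma=\Pi1=\chi-\dbar\chi\wedge hG^{-1}1$. Then \eqref{int} is the known integral formula for Taylor's calculus; see \cite{An} and \cite{Va}.

Let $\Omega_l=\Psi\omega_l=\phi_l(A)+\nabla\eta_l$ for $l=1,2$. The form $\omega_1\wedge\omega_2$ represents $\phi_1\phi_2$, and the coefficients of $\Omega_1$ commute with $A$. By \eqref{leib},
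\[
\Omega_1\wedge\Omega_2=\phi_1(A)\phi_2(A)+\nabla\big(\eta_1\phi_2(A)+\Omega_1\wedge\eta_2\big)\,.
\]
Hence $(\phi_1\phi_2)(A)=\phi_1(A)\phi_2(A)$.

In the situation of $(iii)$, Proposition~\ref{Psi} yields
\[
X\phi(A)\sim X\,\Psi\omega=(\Psi'\omega)X\sim\phi(A')X
\]
in $\mc L^0(U,B(\mc K,\mc K'))$. The two constants coincide by Lemma~\ref{taylor}. For $A'=A$ this shows that $\phi(A)$ lies in the bicommutant.

It remains to treat the involution. Let $\omega^\#$ arise from $\omega$ by replacing each coefficient $F(z)$ by $F(\bar z)^\#$ and leaving the differentials as they are. This operation commutes with $\nabla$, and $\varepsilon(\omega^\#)=\varepsilon(\omega)^\#$. So $\Psi(\omega^\#)=C+\nabla\eta$ with $C:=\phi^\#(A)$. In this equation we replace each coefficient $F(z)$ by $F(\bar z)^+$. The result is
\[
\Psi\omega=C^++\nabla'\theta
\]
with a form $\theta$ of degree $-1$, where $\nabla'$ is formed with multiplication by the $A_k$ from the right. As $\nabla\gamma=0$, we have
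\[
\nabla'\theta\wedge\gamma=\nabla'\theta\wedge\gamma-\theta\wedge\nabla\gamma=\sum_k\iota_k\big(\theta\,(z_k-A_k)\wedge\gamma\big)-\dbar(\theta\wedge\gamma)\,.
\]
The sum has no $(n,n)$-component, and the last term has integral zero by Stokes' theorem. Since $\int\gamma=(2\pi i)^n$, formula \eqref{int} gives $\phi(A)=C^+$.
\end{proof}

\begin{remark}
In the setting of \cite{Ka1} we have $n=m=2$, and $p_j$ is a non-zero polynomial in $\zeta_j$ alone. All relations are multiples of $(p_2,-p_1)$. So at a real point $x\in V$ the set $\Sigma(x)$ is the whole simplex and $\mc N(x)=\mf m_xI_x$. Thus the $\mf C(z)$, $z\in V$, are the algebras $\mc A_{k,l}$ and $\mc B_{k,l}$ of that paper. Each function considered in \cite{Ka1} or \cite{Ka2} is decomposed there as $r+\sum_jg_jp_j$, with $r\in\mc P$ and bounded Borel functions $g_j$, and is mapped to $r(A)+\sum_j\int g_j\,d\mu_j$. Hence Theorem~\ref{main} contains these calculi. At the other extreme, if all $p_j(A)$ vanish, then $\phi(A)$ depends only on the section of $\mc O/I\mc O$ defined by $\phi$. This is the holomorphic calculus on a complex space; compare \cite{EP}.
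\end{remark}

We turn to the spectrum of $\phi(A)$.

\begin{lemma}\label{homol}
If $\phi\in\mc F(U)$, $z\in U\cap V$ and $\phi_0(z)=0$, then $\phi(A)^2$ acts as zero on $H(z,\mc K)$.
\end{lemma}
\begin{proof}
Let $\omega$ be as in Definition~\ref{calc}, and write $b:=\omega_{0,0}(z)=\tilde r+\psi$ with $r\in\mc P$ and $\psi\in\mf J$. Then $r(z)=\phi_0(z)=0$. Define $\psi'\in\mf J$ by $\hat\psi'=\hat\psi^2$ over $K\setminus V$, where $\Sigma(x)$ is a single point, and by $\hat\psi'=0$ over $K\cap V$. By \eqref{hat} we have $b^2=\tilde r(\tilde r+2\psi)+\tilde p\psi'$. As $r(z)=p(z)=0$, this element lies in $\sum_k(z_k-a_k)\mf A$. So $\Psi(b)^2$ acts as zero on $H(z,\mc K)$, and it suffices to show that $\phi(A)$ and $\Psi(b)$ act in the same way.

Let $M$ be the subcomplex of $\mc L(U,\mc K)$ consisting of all forms of negative degree and the closed forms of degree zero. It is a complex of $\mc P$-modules, with $\zeta_k$ acting as $A_k$. By Lemma~\ref{taylor} the inclusion $\jmath:\mc K\to M$ is a quasi-isomorphism. It has a $\mc P$-linear left inverse $\pi$, which maps a closed form of degree zero to its constant. Let $Q$ be the Koszul complex $(\Lambda\otimes\mc P,\delta_z)$, so that $Q\otimes_{\mc P}\mc K$ has homology $H(z,\mc K)$. Dropping all terms which contain a $d\bar z_k$ and evaluating at $z$ gives a chain map $e:M\to Q\otimes_{\mc P}\mc K$. For $\theta\in M$ we have
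\begin{equation}\label{two}
\pi(\Psi\omega\wedge\theta)=\phi(A)\pi(\theta)\,,\qquad e(\Psi\omega\wedge\theta)=\Psi(b)e(\theta)\,.
\end{equation}
Since $Q$ is a finite complex of free modules, $1\otimes\jmath:Q\otimes_{\mc P}\mc K\to Q\otimes_{\mc P}M$ is a quasi-isomorphism. The chain maps $1\otimes\pi$ and $\xi\otimes\theta\mapsto\xi\wedge e(\theta)$ are both left inverses of it. Hence they induce the same isomorphism onto $H(z,\mc K)$. By \eqref{two} this isomorphism carries multiplication by $\Psi\omega$ to the action of $\phi(A)$ and also to that of $\Psi(b)$.
\end{proof}

By $\essran\phi_0$ we denote the set of all $\lambda\in\bb C$ such that for no $\epsilon>0$ the set $\{x\in S\cap U:|\phi_0(x)-\lambda|<\epsilon\}$ is a common null set of $\mu_1,\dots,\mu_m$.

\begin{theorem}\label{smt}
For every $\phi\in\mc F(U)$ we have
\[
\sigma(\phi(A))=\phi_0\big(\sigma(A)\cap V\big)\cup\essran\phi_0\,.
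\]
\end{theorem}
\begin{proof}
It suffices to decide when $0$ belongs to the two sides. We set $\Delta_\epsilon:=\{x\in S\cap U:|\phi_0(x)|<\epsilon\}$.

Let $\phi(A)$ be invertible. Then it acts invertibly on every $H(z,\mc K)$. By Lemma~\ref{homol}, $\phi_0$ has no zero on $\sigma(A)\cap V$. From \eqref{hat} and Theorem~\ref{main} we get $\phi(A)^l\mu_j(\Delta_\epsilon)=\int_{\Delta_\epsilon}\phi_0^l\,d\mu_j$, and hence
\[
\|\mu_j(\Delta_\epsilon)\|\leq\|T_j\|^2\big(\epsilon\|\phi(A)^{-1}\|\big)^l\,,\qquad l\in\bb N\,.
\]
So $\Delta_\epsilon$ is a common null set for small $\epsilon$.

Conversely, choose $\epsilon>0$ such that $\Delta_\epsilon$ is a common null set and $|\phi_0|>\epsilon$ on $\sigma(A)\cap V$. After shrinking $U$ we have $|\phi_0|>\epsilon$ on $U\cap V$. By continuity every point of $U\cap V$ has a neighbourhood disjoint from $\Delta_\epsilon$. If we redefine $\phi$ to be $1$ on $\Delta_\epsilon$, we therefore stay in $\mc F(U)$. By \eqref{ker} and \eqref{Psidef} this does not change $\phi(A)$. Now $|\phi_0|\geq\epsilon$ on $(V\cup S)\cap U$, so that $\phi$ has an inverse in $\mc M(U)$. Outside $V$ it is a bounded Borel function. Near a point of $V$ we have \eqref{dec} with a zero-free $s$. There $\psi':=\phi^{-1}-\tilde s^{-1}=-\phi^{-1}\tilde s^{-1}\psi$ belongs to $\mc R$, and $\hat\psi'=-\hat\psi/(\phi_0s)$ is locally bounded and Borel. Thus $\phi^{-1}\in\mc F(U)$, and $\phi^{-1}(A)$ is the inverse of $\phi(A)$.
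\end{proof}

\begin{corollary}\label{proj}
For each Borel set $\Delta\subseteq\bb C^n$ with $\partial\Delta\cap\sigma(A)\cap V=\emptyset$ the operator $E(\Delta):=\mathbf 1_\Delta(A)$ is defined. The map $E$ is a homomorphism from the Boolean algebra of these sets to projections in $\{A_1,\dots,A_n\}''$, and
\[
E(\Delta)^+=E(\Delta^\#)\,,\qquad\sigma\big(A|_{\ran E(\Delta)}\big)\subseteq\sigma(A)\cap\cl\Delta\,.
\]
If $\cl\Delta\cap\sigma(A)\cap V=\emptyset$, then $E(\Delta)=\sum_j\int_{\Delta\cap\sigma_0(A)}p^{-1}\,d\mu_j$.
\end{corollary}
\begin{proof}
Let $U$ be the complement of $F\cup F^\#$, where $F:=\partial\Delta\cap V$. Then $\sigma(A)\subseteq U$, and $\mathbf 1_\Delta$ is constant near each point of $U\cap V$. So $\mathbf 1_\Delta\in\mc F(U)$, and the algebraic assertions follow from Theorem~\ref{main}.

The Koszul homology of the restriction of $A$ at $z$ is the range of $E(\Delta)$ on $H(z,\mc K)$. It vanishes for $z\notin\sigma(A)$. Let $z\in\sigma(A)\setminus\cl\Delta$. If $z\in V$, then $E(\Delta)=E(\Delta)^2$ acts as zero by Lemma~\ref{homol}. Otherwise $p_j(z)\neq0$ for some $j$, and $p_j(A)E(\Delta)=\mu_j(\Delta\cap\bb R^n)$ acts as zero by Lemma~\ref{meas}. Hence so does $E(\Delta)$.

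For the last assertion take $F:=\cl\Delta\cap V$. Then $\mathbf 1_\Delta=\sum_j(\mathbf 1_\Delta/p)\tilde p_j$ on $U$, and Theorem~\ref{main}, $(ii)$, applies.
\end{proof}

For a normal operator $N=A_1+iA_2$ the calculus takes values in $\{N,N^+\}''$. By Theorem~\ref{smt} and Lemma~\ref{meas} we have $\sigma(N)=\{z_1+iz_2:z\in\sigma(A)\}$.

\begin{example}\label{diss}
Let $n=2$ and $m=1$. The choice $p_1=1-\zeta_1^2-\zeta_2^2$ covers all normal operators with $[Nu,Nu]\leq[u,u]$. The choice $p_1=\zeta_2$ covers all normal operators with nonnegative imaginary part. In the latter case $S=\bb R^2$ and $V=\bb C\times\{0\}$, and near $V$ our functions have the form $s(\zeta_1)+g\,\zeta_2$ with $s$ holomorphic and $g$ bounded and Borel.

The ideal cannot in general be made zero-dimensional by adding further definitizing polynomials. For a Hilbert space $\mc H$ provide $\mc H\oplus\mc H$ with
\begin{equation}\label{hyp}
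[(u,v),(u',v')]:=(u,v')_{\mc H}+(v,u')_{\mc H}\,.
\end{equation}
Every operator $B\oplus B^*$ is selfadjoint on this Krein space, and it is nonnegative only if $B=0$. Let $N$ have an orthogonal summand $B\oplus B^*$, where $B$ is annihilated by no non-zero polynomial. Then every definitizing $r$ satisfies $r(B,0)=0$, and hence is divisible by $\zeta_2$.
\end{example}

\section{Maximality of the function class}

Let $U$ be open and symmetric. By a \emph{matrix tuple} we mean an admissible tuple $A$ on a finite dimensional Krein space with $\sigma(A)\subseteq U$. Then $\mc K$ is the direct sum of the joint root spaces $\mc K_z$, $z\in\sigma(A)$. Since the $A_k-z_k$ are nilpotent on $\mc K_z$, the ring $\Oh_z$ acts on $\mc K_z$.

\begin{lemma}\label{matrix}
For a matrix tuple $A$ the ideal $\mc N(z)$ annihilates $\mc K_z$. Letting $\phi(z)$ act on $\mc K_z$ thus defines an operator $\phi(A)$ for every $\phi\in\mc M(U)$. This agrees with Definition~\ref{calc} whenever the latter applies.
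\end{lemma}
\begin{proof}
Let $u\in\mc K_z$ and $v\in\mc K$. By \eqref{inter} the measure $\mu_{u,v}$ is concentrated on $\{z\}\cap S$. If $z\notin S$, then \eqref{mom} shows that $I_z$ annihilates $u$. If $z\in S$, then $t:=\mu_{u,v}(\{z\})$ lies in $\spn\Sigma(z)$ by Lemma~\ref{meas}, and for $f=\sum_jf_jp_j\in I_z$ we get $[f(A)u,v]=\sum_jf_j(z)t_j$. This vanishes for $f\in\mc N(z)$.

To compare the two definitions, shrink $U$ to a union of disjoint polydiscs around the points of $\sigma(A)$ on which \eqref{dec} holds. For $\psi$ they agree by the formula just obtained and \eqref{Psidef}. For $\tilde s$ they agree because the holomorphic calculus acts on $\mc K_z$ through the Taylor series at $z$.
\end{proof}

Orthogonal sums of sequences of Krein spaces are formed as $\ell^2$-sums, with a fundamental symmetry chosen on each summand.

\begin{theorem}\label{max}
For $\phi\in\mc M(U)$ the following are equivalent.
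\begin{enumerate}[$(i)$]
\item $\phi$ is regular in the sense of Definition~\ref{class}.
\item $\sup_l\|\phi(A^{(l)})\|<\infty$ for every sequence of matrix tuples $A^{(l)}$ whose orthogonal sum $A$ is bounded and satisfies $\sigma(A)\subseteq U$.
\end{enumerate}
Moreover, if $\phi(A)=0$ for all matrix tuples $A$, then $\phi=0$.
\end{theorem}
\begin{proof}
Assume $(i)$, and let $A$ be as in $(ii)$. Put $K:=S\cap\sigma(A)$ and pass to the image of $\phi$ in $\mc M_K(U)$. By Proposition~\ref{iso} there is $\phi'\in\mc F_K(U)$ with $\psi:=\phi-\phi'\in\mc R_K(U)$. By Remark~\ref{indep}, $\hat\psi$ is bounded. The set $\Gamma:=\bigcup_l\sigma(A^{(l)})$ is countable, so that $\mathbf 1_\Gamma\psi\in\mf J$. The function $\phi'+\mathbf 1_\Gamma\psi\in\mc F_K(U)$ agrees with $\phi$ on $\Gamma$. By Lemma~\ref{matrix} and Theorem~\ref{main}, $(iii)$, which was proved for $\mc F_K(U)$, the bounded operator $(\phi'+\mathbf 1_\Gamma\psi)(A)$ restricts to $\phi(A^{(l)})$ on the $l$-th summand. This gives $(ii)$.

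Assume $(ii)$ and fix $w\in U$. Let $D_\rho$ be the open polydisc with centre $w$ and all radii equal to $\rho$. Its Hardy space $\mc H_\rho$ has the orthonormal basis $\rho^{-|\alpha|}(\zeta-w)^\alpha$. For a finite $Z\subseteq D_\rho$ and $l\in\bb N$ let $\mc H_\rho(Z,l)$ be the closed subspace of those functions whose Taylor series at each $z\in Z$ lies in $I_z+\mf m_z^l$. By polynomial interpolation,
\begin{equation}\label{quot}
\mc H_\rho/\mc H_\rho(Z,l)\cong\bigoplus_{z\in Z}\Oh_z/(I_z+\mf m_z^l)\,.
\end{equation}
Fix $\rho$ with $\cl D_{2\rho}\subseteq U$, and with $D_{2\rho}\cap\bb R^n=\emptyset$ if $w\notin\bb R^n$. For a tuple $B$ put $\|B-w\|:=\max_k\|B_k-w_k\|$. Consider the matrix tuples $A$ which either satisfy $\|A-w\|\leq2\rho$, or have the form $B\oplus B^*$ on a space \eqref{hyp} with $\|B-w\|\leq2\rho$. The orthogonal sum of any sequence of them is bounded, and its spectrum lies in $\cl D_{2\rho}\cup(\cl D_{2\rho})^\#\subseteq U$. So there is a constant $M$ with $\|\phi(A)\|\leq M$ for all these tuples.

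\smallskip\noindent\emph{Step 1: the holomorphic part.}
Let $B$ be the tuple induced by multiplication with the coordinates on $\mc H_{2\rho}/\mc H_{2\rho}(Z,l)$. Then $\|B-w\|\leq2\rho$ and $p_j(B)=0$, so that $B\oplus B^*$ is one of the tuples just considered. Applying $\phi(B\oplus B^*)$ to the vector $(1,0)$, we see from \eqref{quot} that the set
\[
\{f\in\mc H_{2\rho}:\ \|f\|\leq M,\ f\equiv\phi(z)\bmod I_z+\mf m_z^l\ \text{ for all }z\in Z\}
\]
is not empty. These sets are weakly compact, and they decrease as $Z$ and $l$ increase. Let $s$ belong to all of them. By Krull's theorem $\psi:=\phi-\tilde s$ lies in $\mc R(D_{2\rho})$. If $w\notin\bb R^n$, this is already the decomposition \eqref{dec}.

From now on let $w\in\bb R^n$. Estimating the power series of $s$ term by term, we get
\begin{equation}\label{psibound}
\|\psi(A)\|\leq(1+2^n)M\quad\text{for matrix tuples with }\|A-w\|\leq\rho\,.
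\end{equation}
We are going to bound $\hat\psi(x,t)$ for $x\in S\cap D_{\rho/4}$ and $t\in\Sigma(x)$.

\smallskip\noindent\emph{Step 2: a uniformly bounded extension of $\ell_{x,t}$.}
Let $\mc G$ be the intersection of all $\mc H_{\rho/2}(Z,l)$. The germs of any $f\in\mc G$ lie in $I\mc O_z$. By Cartan's Theorem B, $f=\sum_jf_jp_j$ with $f_j$ holomorphic on $D_{\rho/2}$. Apply the open mapping theorem to the projection onto $\mc G$ of the Fr\'echet space of all such systems $(f,f_1,\dots,f_m)$. It yields a constant $c>0$ such that we can always achieve $|f_j|\leq c\|f\|$ on $D_{\rho/4}$. Hence $\ell_{x,t}$ has norm at most $c$ on $\mc G$, where $c$ does not depend on $(x,t)$.

The functional $\ell_{x,t}$ vanishes on $\mf m_xI_x$. By the Artin--Rees lemma it extends to a functional $\lambda_0$ on $\Oh_x$ which vanishes on a power of $\mf m_x$. Regarded as a continuous functional on $\mc H_{\rho/2}$, $\lambda_0$ has distance at most $c$ from the annihilator of $\mc G$. The union of the annihilators of the spaces $\mc H_{\rho/2}(Z,l)$ is dense in that annihilator. So it contains an element $\lambda_1$ with $\|\lambda_0+\lambda_1\|\leq2c$. By \eqref{quot}, $\lambda:=\lambda_0+\lambda_1$ is a finite linear combination of Taylor coefficients at points of $D_{\rho/2}$. It can therefore be applied to families $(f_z)$ of formal power series, and
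\begin{equation}\label{lam}
\lambda\big((f_z)\big)=\ell_{x,t}(f_x)\quad\text{if }f_z\in I_z\text{ for all }z\,.
\end{equation}
Put $f^\#(z):=\overline{f(\bar z)}$. Replacing $\lambda(f)$ by $\frac12(\lambda(f)+\overline{\lambda(f^\#)})$ preserves all these properties. So we may assume $\lambda(f^\#)=\overline{\lambda(f)}$.

\smallskip\noindent\emph{Step 3: a matrix tuple representing $\lambda$.}
For $f\in\mc H_\rho$ we have $|f|\leq2^n\|f\|$ on $D_{\rho/2}$. Thus
\[
(Gf,g)_{\mc H_\rho}:=\lambda(fg^\#)
\]
defines a selfadjoint operator $G$ of finite rank with $\|G\|\leq2\cdot4^nc$. This form turns $\mc K:=\mc H_\rho/\ker G$ into a finite dimensional Krein space. Multiplication by $\zeta_k$ is symmetric with respect to the form, and hence induces a selfadjoint operator $A_k$ on $\mc K$. By \eqref{lam},
\[
[p_j(A)f,f]=\lambda(p_jff^\#)=t_j|f(x)|^2\geq0\,.
\]
So $A$ is admissible. Identify $\mc K$ with $\ran G$, where $G$ is invertible, and choose the fundamental symmetry $\sgn G$. The corresponding norm is $\|f\|_{\mc K}=\||G|^{1/2}f\|_{\mc H_\rho}$.

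The following estimate is a case of the lifting lemma for induced Krein spaces; cf.\ \cite{DLS}. In the norm of $\mc H_\rho$ the operator $Y:=A_k-w_k$ is a compression of multiplication by $\zeta_k-w_k$. So $\|Y\|\leq\rho$, and $GYG^{-1}=Y^*$. It follows that $\||G|^\tau Y|G|^{-\tau}\|\leq\rho$ if the real part of $\tau$ is $0$ or $1$. By the three lines theorem this also holds for $\tau=\frac12$, which means $\|A-w\|\leq\rho$ in the norm of $\mc K$.

For polynomials $r$ we have $[r(A)1,1]=\lambda(r)$. Both sides involve only finitely many Taylor coefficients at finitely many points. By interpolation the equality extends to families of formal power series. From \eqref{lam} and \eqref{psibound} we now obtain
\[
|\hat\psi(x,t)|=\big|[\psi(A)1,1]\big|\leq(1+2^n)M\,\|G\|\leq2\cdot4^n(1+2^n)\,cM\,.
\]
Thus \eqref{dec} holds on $D_{\rho/4}$, and $\phi$ is regular.

Finally, if $\phi$ annihilates all matrix tuples, then we can take $M=0$. This gives $s=0$ and $\hat\psi=0$ near every $w$, so that $\phi=0$.
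\end{proof}

The choice of the algebras $\mf C(z)$ is forced as well.

\begin{corollary}\label{rule}
Let $\Phi$ assign an operator $\Phi(A)\in B(\mc K)$ to each admissible tuple $A$ on a separable Krein space $\mc K$ with $\sigma(A)\subseteq U$. Assume that
\begin{enumerate}[$(a)$]
\item $\Phi(A\oplus A')=\Phi(A)\oplus\Phi(A')$ for orthogonal sums;
\item for each matrix tuple $A$ the operator $\Phi(A)$ is a polynomial in $A$.
\end{enumerate}
Then there is a unique $\phi\in\mc M(U)$ with $\Phi(A)=\phi(A)$ for all matrix tuples, and this $\phi$ is regular. Conversely, for every $\phi\in\mc F(U)$ the rule $A\mapsto\phi(A)$ satisfies $(a)$ and $(b)$.
\end{corollary}
\begin{proof}
Let $\mc D$ be the space of finite linear combinations of Taylor coefficient functionals at points of $U$. Its algebraic dual is $\prod_{z\in U}\Oh_z$. For a matrix tuple $A$ and vectors $u,v$ the functional $\lambda_{A,u,v}:f\mapsto[f(A)u,v]$ belongs to $\mc D$. Taking orthogonal sums we see that these functionals form a subspace. By $(b)$, $\lambda_{A,u,v}=0$ implies $[\Phi(A)u,v]=0$. Together with $(a)$ this shows that $\lambda_{A,u,v}\mapsto[\Phi(A)u,v]$ is well defined and linear. Any linear extension to $\mc D$ is a family of formal power series, and its class $\phi\in\mc M(U)$ satisfies $\Phi(A)=\phi(A)$ for all matrix tuples.

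For $A$ and $A^{(l)}$ as in Theorem~\ref{max}, $(ii)$, condition $(a)$ gives $\|\phi(A^{(l)})\|\leq\|\Phi(A)\|$. By that theorem $\phi$ is regular and unique. The converse follows from Theorem~\ref{main}, $(iii)$, Lemma~\ref{matrix} and polynomial interpolation.
\end{proof}

\begin{remark}
Regular functions differ from the elements of $\mc F(U)$ only by the measurability of $\hat\psi$, which matrices cannot detect. The maximality concerns all admissible tuples at once. A particular tuple may admit more functions, as a tuple on a Hilbert space does. Condition $(b)$ expresses that $\Phi(A)$ is a function of $A$, and it cannot be omitted. Indeed, let $n=m=2$, $p_1=\zeta_1$ and $p_2=\zeta_2$. With the operators $T$ and $R_1$ from \cite[Sections 2 and 3]{Ka1} the rule $\Phi(A):=T(R_1R_1^*)^2T^+$ satisfies $(a)$. If $C\neq0$ is a nonnegative operator on a two-dimensional Krein space with $C^2=0$, then $\Phi$ maps $(tC,(1-t)C)$ to $t^2C$ for $0\leq t\leq1$. On the other hand, $\phi(tC,(1-t)C)$ is affine in $t$ for every $\phi\in\mc M(\bb C^2)$.
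\end{remark}

\begin{thebibliography}{GGH}

\bibitem[An]{An} \textsc{M.~Andersson}: \textit{Taylor's functional calculus for commuting operators with Cauchy--Fantappi\`e--Leray formulas,} Internat. Math. Res. Notices 1997, no.~6, 247--258.

\bibitem[DLS]{DLS} \textsc{A.~Dijksma, H.~Langer, H.~de Snoo}: \textit{Unitary colligations in Krein spaces and their role in the extension theory of isometries and symmetric linear relations in Hilbert spaces,} Lecture Notes in Math. 1242 (1987), 1--42.

\bibitem[EP]{EP} \textsc{J.~Eschmeier, M.~Putinar}: \textit{Spectral Decompositions and Analytic Sheaves,} Oxford University Press, 1996.

\bibitem[GGH]{GGH} \textsc{V.~Georgescu, C.~G\'erard, D.~H\"afner}: \textit{Boundary values of resolvents of self-adjoint operators in Krein spaces,} arXiv:1211.0791.

\bibitem[J]{Jo} \textsc{P.~Jonas}: \textit{On the functional calculus and the spectral function for definitizable operators in Krein space,} Beitr\"age Anal. 16 (1981), 121--135.

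\bibitem[K1]{Ka1} \textsc{M.~Kaltenb\"ack}: \textit{Spectral Theorem for definitizable normal linear operators on Krein spaces,} arXiv:1503.02263.

\bibitem[K2]{Ka2} \textsc{M.~Kaltenb\"ack}: \textit{Definitizability of normal operators on Krein spaces and their functional calculus,} arXiv:1601.03873.

\bibitem[KP]{KP} \textsc{M.~Kaltenb\"ack, R.~Pruckner}: \textit{Functional Calculus for definitizable self-adjoint linear relations on Krein spaces,} arXiv:1502.03222.

\bibitem[KS]{KS} \textsc{M.~Kaltenb\"ack, N.~Skrepek}: \textit{Joint functional calculus for definitizable self-adjoint operators on Krein spaces,} Integral Equations Operator Theory 92 (2020).

\bibitem[L]{La} \textsc{H.~Langer}: \textit{Spectral functions of definitizable operators in Krein spaces,} Lecture Notes in Math. 948 (1982), 1--46.

\bibitem[M]{Ma} \textsc{H.~Matsumura}: \textit{Commutative Ring Theory,} Cambridge University Press, 1986.

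\bibitem[P]{Ph} \textsc{F.~Philipp}: \textit{Locally definite normal operators in Krein spaces,} arXiv:1106.2579.

\bibitem[PST]{PST} \textsc{F.~Philipp, V.~Strauss, C.~Trunk}: \textit{Local spectral theory for normal operators in Krein spaces,} arXiv:1204.1479.

\bibitem[S]{Se} \textsc{J.-P.~Serre}: \textit{G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique,} Ann. Inst. Fourier 6 (1956), 1--42.

\bibitem[T1]{Ta1} \textsc{J.\,L.~Taylor}: \textit{A joint spectrum for several commuting operators,} J. Funct. Anal. 6 (1970), 172--191.

\bibitem[T2]{Ta2} \textsc{J.\,L.~Taylor}: \textit{The analytic-functional calculus for several commuting operators,} Acta Math. 125 (1970), 1--38.

\bibitem[V]{Va} \textsc{F.-H.~Vasilescu}: \textit{A Martinelli type formula for the analytic functional calculus,} Rev. Roumaine Math. Pures Appl. 23 (1978), 1587--1605.

\end{thebibliography}

\end{document}
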